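\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Inner}{\mathsf{Inner}}

\title{Curve Samplers with Randomness Optimal\\ up to a Factor $1+\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curve sampler estimates the average of a function on $\F^m$ from its values on a random low-degree curve. It needs about $\log N+\log(1/\delta)$ random bits, where $N=q^m$ and $\delta$ is the confidence error. Guo (2013) met this bound explicitly up to a constant factor, and asked whether the factor can be made $1+\gamma$ for every constant $\gamma>0$, as it can for samplers with no algebraic structure.

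We show that it can. Over every sufficiently large finite field we construct curve samplers with accuracy error $\epsilon$ that use $(1+\gamma)\log N+\log(1/\delta)+O(\log q)$ random bits. The curves have degree $(m/\epsilon)^{O(1)}k^{1+\gamma}$, where $k=\log_q(N/\delta)$. Over polynomial-size fields of characteristic two, we obtain degree $k^{1+\gamma}/\epsilon^{O(1)}$ with $(1+\gamma)\log(N/\delta)+O(\log q)$ random bits. For constant $\epsilon$ and $\delta=N^{-\Omega(1)}$, both the randomness and the degree are then nearly optimal.

The proof splits the single parameter of a curve into several weak seeds, using elliptic curves when the field has no suitable subgroups. The loss caused by splitting is recovered by error reduction based on point-line incidences.
\end{abstract}

\section{Introduction}

A sampler uses a short random string to choose a few points of a large domain. For any fixed bounded function, the average over these points should be within $\epsilon$ of the true average, except with probability $\delta$. When the domain has size $N$ and the sample is small, this takes roughly $\log N+\log(1/\delta)$ random bits.

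In algebraic applications the domain is $\F^m$, and the sample must also form a curve of low degree. A low-degree polynomial on the domain then restricts to a low-degree univariate polynomial on the sample, where it can be tested or decoded. Such \emph{curve samplers} occur in local decoding \cite{STV01}, low-degree testing \cite{BSVW03,MR08}, and algebraic constructions of extractors and pseudorandom generators \cite{SU05,TU06}.

How much randomness does the curve requirement cost? The known explicit constructions pay at least a large constant factor. We show that this factor can be brought arbitrarily close to one.

\subsection{Previous work}

For general samplers, Zuckerman \cite{Zuc97} used the equivalence between samplers and extractors to achieve $(1+\gamma)(\log N+\log(1/\delta))$ random bits with polynomially many samples. Later extractors move the factor $1+\gamma$ onto just one of the two terms \cite{RVW00,GUV09}. See \cite{XZ25} for recent progress on the number of samples.

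Ta-Shma and Umans \cite{TU06} initiated the study of explicit curve samplers. For $\delta=N^{-\Theta(1)}$, their constructions lose a factor of at least $\log\log N$ in randomness. Guo \cite{Guo13} achieved $O(\log N+\log(1/\delta))$ random bits with degree $(m\log_q(1/\delta))^{O(1)}$. For $m\geq2$ and small $\epsilon$, he also gave the lower bounds
\begin{itemize}
\item $\log N+\log(1/\delta)-\log q-O(1)$ on the number of random bits, and
\item $\Omega(\log_q(1/\delta))$ on the degree.
\end{itemize}
He asked whether the randomness can be made optimal up to a factor $1+\gamma$. As he observed, the usual methods do not apply, because they add seed variables and so turn a curve into a manifold of higher dimension.

It matters here that the degree bound does not grow with $q$. When $\F$ has a suitable subfield, trace maps turn a manifold over the subfield into a curve, but that curve has degree at least $\sqrt q$.

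\subsection{Main results}

\begin{defn}[sampler]
A function $S:\cN\times\cD\to\cM$ is an \emph{$(\epsilon,\delta)$ sampler} if every $f:\cM\to[0,1]$ satisfies
$$
\Pr_{x\in\cN}\Big[\,\big|\E_{y\in\cD}f(S(x,y))-\E_{z\in\cM}f(z)\big|>\epsilon\Big]\leq\delta .
$$
We call $\epsilon$ the \emph{accuracy error}, $\delta$ the \emph{confidence error}, and $\log|\cN|$ the \emph{randomness complexity}.
\end{defn}

\begin{defn}[curve sampler]
A sampler $S:\cN\times\F\to\F^m$ is a \emph{degree-$t$ curve sampler} if, for each $x\in\cN$, the coordinates of $S(x,\cdot)$ are polynomials of degree at most $t$.
\end{defn}

Throughout, $N=q^m$, $\epsilon,\delta\in(0,1/2]$, and
$$k=\log_q(N/\delta)=m+\log_q(1/\delta).$$
A sampler is \emph{explicit} if it can be constructed and evaluated deterministically in time polynomial in $q$, the number of samples.

\begin{thm}[main]\label{thm:main}
For every $\gamma\in(0,1)$ there is a constant $C$ with the following property. For all $m,\epsilon,\delta$ and every prime power $q\geq(k/\epsilon)^C$, there is an explicit $(\epsilon,\delta)$ curve sampler for $\F^m$ of degree at most $(m/\epsilon)^C k^{1+\gamma}$ and randomness complexity at most
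$$(1+\gamma)\log N+\log(1/\delta)+C\log q .$$
\end{thm}

The coefficient of $\log(1/\delta)$ is exactly one. By \cite{Zuc97}, the sampler is therefore an extractor that outputs nearly all the entropy of sources of arbitrarily low entropy rate, while being a low-degree polynomial in its seed. In the parameter range usual for PCPs, we get the following answer to Guo's question.

\begin{cor}
Let $\gamma>0$ be constant, $\epsilon=(\log N)^{-\Theta(1)}$ and $\delta=N^{-\Theta(1)}$. For every large enough field size $q=(\log N)^{\Theta(1)}$, there is an explicit $(\epsilon,\delta)$ curve sampler with randomness complexity at most $(1+\gamma)\log N+\log(1/\delta)$. Its degree is at most $(\log N)^c$, where $c$ does not depend on $q$.
\end{cor}

In characteristic two we can make the degree nearly optimal at the same time.

\begin{thm}\label{thm:two}
For every $\gamma\in(0,1)$ there is a constant $C$ such that the following holds for every constant $C'\geq C$. If $q$ is a sufficiently large power of two with $(k/\epsilon)^C\leq q\leq(k/\epsilon)^{C'}$, then there is an explicit $(\epsilon,\delta)$ curve sampler for $\F^m$ of degree $O(k^{1+\gamma}/\epsilon^C)$ and randomness complexity at most
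$$(1+\gamma)\big(\log N+\log(1/\delta)\big)+C\log q .$$
\end{thm}

When $\delta=N^{-\Omega(1)}$, the lower bound on the degree is $\Omega(k)$, so the exponent of $k$ is optimal up to $\gamma$.

These results have two limitations. First, our degree bounds depend polynomially on $1/\epsilon$, whereas the bound in \cite{Guo13} does not. Both have the form $k^{O(1)}$ when $\epsilon\geq k^{-O(1)}$. Second, the term $C\log q$ is negligible only when $k$ exceeds a constant depending on $\gamma$. We do not know whether the factor $1+\gamma$ can be achieved explicitly with degree independent of $\epsilon$, or with degree $O(\log_q(1/\delta))$.

\subsection{Techniques}

\paragraph{Paying for confidence once.}
In a composition of samplers, each component spends $\log(1/\delta)$ random bits of its own. To pay only once, we build a sampler with moderate confidence error and finish with one step of error reduction by a list-recoverable code \cite{GUV09}. That step needs a seed of its own, and a curve has only one parameter.

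\paragraph{Splitting the seed.}
Suppose a low-degree map $\phi$ has large fibers on $\F$. Then a random $y$ gives two seeds: the value $\phi(y)$, and $y$ itself, which still has entropy once $\phi(y)$ is known. Such maps are the good polynomials of Tamo and Barg \cite{TB14}, which come from subgroups of the field. For arbitrary $q$ we use subgroups of elliptic curves, as Ben-Sasson et al.\ \cite{BCKL23} did for the fast Fourier transform. We must cover almost all of $\F$, so we control a curve and its quadratic twist together.

\paragraph{Error reduction from incidences.}
Splitting has a price. If $\phi$ is $\tau$-to-one, the code is evaluated on only a $1/\tau$ fraction of the field, and its analysis loses a factor $\tau$ per output symbol. The rest of the construction must then reach confidence error below $\tau^{-m}$, using only $\tau$ samples and $\gamma m$ extra field elements. The tail bounds for limited independence gain at most a factor $\sqrt\tau$ per field element, which is not enough.

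We use the map $(a,b,c)\mapsto(a+ub,\,c+uab)$, a one-parameter version of the point-line condenser of Zuckerman \cite{Zuc07}. It essentially squares the confidence error while multiplying the randomness by only $3/2$, and its seed $u$ may come from any small set. Applying it $L$ times multiplies $\log\tau$ by $O(L)$, but multiplies the confidence exponent per field element by $(4/3)^L$. A large constant $L$ therefore suffices.

\subsection{Sketch of the construction}

The \emph{inner sampler} uses $m'\approx(1+\gamma)m$ random field elements and a constant number of weak seeds. It first samples one field element, using limited independence and the incidence map. Guo's sampler and a manifold sampler of small degree expand this element to $\Omega(m)$ elements. These select a small-bias shift of a random point of $\F^m$.

The \emph{outer reducer} encodes the whole random string as a curve in $\F^{m'}$, whose points serve as randomness for the inner sampler. Finally, we replace every seed by a rational function of one variable and clear denominators.

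\paragraph{Outline.}
Section~\ref{sec:prelim} defines samplers with weak seeds. Section~\ref{sec:split} splits the seed. Sections~\ref{sec:inner} and~\ref{sec:outer} construct the inner sampler and the outer reducers, and Section~\ref{sec:final} proves the two theorems. Routine proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base two unless indicated, and $[n]=\{1,\dots,n\}$. The \emph{density} of a subset of a finite set is its relative size. We identify $\F^d$ with $\mathbb{F}_{q^d}$ by an $\F$-linear map, so that multiplication is bilinear over $\F$. This field can be constructed in time polynomial in $q$ and $d$ \cite{Sho90}. The \emph{degree} of a polynomial map is its total degree over $\F$ in all its variables, unless we specify otherwise.

\paragraph{Weak seeds.}
Our seeds will be block sources with unknown supports.

\begin{defn}[spread sequence]
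A random sequence $U=(U_1,\dots,U_\ell)\in\F^\ell$ is \emph{$(\rho_1,\dots,\rho_\ell)$-spread} if, for every $i$ and conditioned on any value of $(U_1,\dots,U_{i-1})$, no value of $U_i$ has probability greater than $1/\rho_i$.
\end{defn}

\begin{defn}[robust sampler]
Let $\vec\rho=(\rho_1,\dots,\rho_\ell)$. A function $S:\cN\times\F^\ell\to\cM$ is a \emph{$\vec\rho$-robust $(\epsilon,\delta)$ sampler} if, for every $\vec\rho$-spread $U$ and every $f:\F^\ell\times\cM\to[0,1]$,
$$
\Pr_{x\in\cN}\Big[\,\big|\E_U f(U,S(x,U))-\E_U\E_{z\in\cM}f(U,z)\big|>\epsilon\Big]\leq\delta .
$$
If all the $\rho_i$ equal $\rho$, we say \emph{$\rho$-robust}.
\end{defn}

In particular, a $q$-robust $(\epsilon,\delta)$ sampler is an $(\epsilon,\delta)$ sampler. The next notion is a form of list recovery.

\begin{defn}[reducer]
A function $R:\cN'\times\F\to\cN$ is a \emph{$(\rho,\eta,\delta,\delta')$ reducer} if the following holds for every $\rho$-spread $U\in\F$ and all sets $T_u\subseteq\cN$ $(u\in\F)$ of density at most $\delta$. Call $x\in\cN'$ \emph{bad} if $\Pr[R(x,U)\in T_U]>\eta$. Then the bad elements have density at most $\delta'$.
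\end{defn}

\paragraph{Composition.}
We use the two operations of \cite{Guo13}, iterated sampling and error reduction:
$$
(S'\circ S)((x',x),u)=S'(x',S(x,u)),\qquad (S\star R)(x,(u_0,u))=S(R(x,u_0),u).
$$

\begin{lem}\label{lem:compose}
Let $S:\cN\times\F^\ell\to\cM$ be a $\vec\rho$-robust $(\epsilon,\delta)$ sampler.
\begin{enumerate}
\item If $S':\cN'\times\cM\to\cM'$ is an $(\epsilon',\delta')$ sampler, then $S'\circ S$ is a $\vec\rho$-robust $(\epsilon+\epsilon',\delta+\delta')$ sampler.
\item If $R:\cN'\times\F\to\cN$ is a $(\rho_0,\eta,\delta,\delta')$ reducer, then $S\star R$ is a $(\rho_0,\vec\rho)$-robust $(\epsilon+\eta,\delta')$ sampler.
\end{enumerate}
\end{lem}

\paragraph{Basic samplers.}
From now on $\eta\in(0,1/2]$. For vectors $x_0,\dots,x_{j-1}$ of a common length, put
$$\RS_j((x_0,\dots,x_{j-1}),u)=\sum_{i<j}x_iu^i .$$

\begin{lem}\label{lem:rs}
\begin{enumerate}
\item If $\rho\geq2j/\eta$, then $\RS_j$ is a $(\rho,\eta,\delta,(2\delta/\eta)^j)$ reducer for every $\delta$.
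\item If $t\geq4$ is even and $q\geq\rho\geq(8t/\eta^2)^2$, then $\RS_t:\F^t\times\F\to\F$ is a $\rho$-robust $(\eta,\rho^{-t/4})$ sampler.
\end{enumerate}
\end{lem}

The next sampler is the expander-neighborhood sampler of \cite{GW97} for the small-bias set of \cite{AGHP92}. Let $1\leq w\leq m$ and $J=\lceil m/w\rceil$. For $a,b\in\mathbb{F}_{q^w}$, let $g(a,b)$ consist of the first $m$ coordinates over $\F$ of $(b,ab,\dots,a^{J-1}b)$. Define $\mathsf{Shift}:\F^m\times\F^{2w}\to\F^m$ by $\mathsf{Shift}(x,(a,b))=x+g(a,b)$.

\begin{lem}\label{lem:shift}
If $q\geq(m/\eta)^2$, then $\mathsf{Shift}$ is an $(\eta,q^{-w})$ sampler of degree at most $J$.
\end{lem}

We also need a special case of Guo's main theorem.

\begin{thm}[\cite{Guo13}, restated]\label{thm:guo}
There is an absolute integer constant $c_0$ such that, for $v\geq2$ and $q\geq(v/\eta)^{c_0}$, there is an explicit $(\eta,q^{-v})$ sampler $\mathsf{Samp}:\F^{c_0v}\times\F\to\F^v$ that is a polynomial map of degree at most $v^{c_0}$.
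\end{thm}

The appendix proves the three lemmas and derives this form of the theorem.

\section{Splitting the seed}\label{sec:split}

In this section we turn one random field element into a spread sequence by maps of low degree. In characteristic two, subspace polynomials do this efficiently.

\begin{lem}\label{lem:additive}
Let $q,\rho_1,\dots,\rho_\ell$ be powers of two with $\tau=\rho_1\cdots\rho_\ell\leq q$. There are explicit polynomials $\phi_0,\dots,\phi_\ell$ with $\deg\phi_i=\rho_{i+1}\cdots\rho_\ell$ such that, for uniform $y\in\F$, the sequence $(\phi_0(y),\dots,\phi_\ell(y))$ is $(q/\tau,\rho_1,\dots,\rho_\ell)$-spread.
\end{lem}

\begin{proof}
Take $\mathbb{F}_2$-subspaces $V_0\supseteq\dots\supseteq V_\ell=\{0\}$ of $\F$ with $|V_{i-1}/V_i|=\rho_i$, and set $\phi_i(Y)=\prod_{v\in V_i}(Y-v)$. This polynomial is additive with kernel $V_i$. So knowing $\phi_i(y)$ is the same as knowing the coset $y+V_i$.
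\end{proof}

For general $q$ we use multiplication on an elliptic curve. The standard facts used below can be found in \cite{Sil09}. We also use Waterhouse's theorem \cite[Theorem 4.1]{Wat69}: if $s$ is an integer prime to $q$ and $|s|\leq2\sqrt q$, then some elliptic curve over $\F$ has exactly $q+1-s$ rational points.

\begin{lem}\label{lem:elliptic}
Let $\sigma\geq2$ and $\ell\geq1$ be integers, let $\tau=(8\sigma)^{4\ell}$, and let $q\geq\tau^2$ be a prime power. There are explicit rational functions $\phi_0,\dots,\phi_\ell\in\F(Y)$, with $\phi_\ell=Y$, and a set $G\subseteq\F$ such that:
\begin{enumerate}
\item $|\F\setminus G|\leq4\tau$;
\item $\phi_i=A_i/B$ for polynomials $A_0,\dots,A_\ell,B$ of degree at most $2\tau$, and $B$ has no root in $G$;
\item for uniform $y\in G$, the sequence $(\phi_0(y),\dots,\phi_\ell(y))$ is $(q/(2\tau),\sigma,\dots,\sigma)$-spread.
\end{enumerate}
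\end{lem}

\begin{proof}
By Bertrand's postulate, $(\sigma,8\sigma]$ contains three primes. Choose two of them, $a$ and $b$, that do not divide $q$, and put $r=ab$. Then $r^{2\ell}\leq\tau\leq\sqrt q$. Let $s_0\in[0,r^{2\ell})$ solve
$$s\equiv q+1\pmod{a^{2\ell}},\qquad s\equiv-(q+1)\pmod{b^{2\ell}}.$$
At least one of $s_0$ and $s_0-r^{2\ell}$ is prime to $q$; call it $s$. By Waterhouse's theorem there is an elliptic curve $E$ over $\F$ with $q+1-s$ rational points. We find a Weierstrass equation for it by exhaustive search.

Let $\pi$ be the Frobenius endomorphism of $E$. Put $E^+=\ker(\pi-1)$ and $E^-=\ker(\pi+1)$. These groups have orders $q+1-s$ and $q+1+s$, and each is a product of two cyclic groups. Hence $E^+$ has an element of order $a^\ell$, and $E^-$ has an element of order $b^\ell$. Write $E^\pm[n]$ for their $n$-torsion subgroups. For $1\leq j\leq\ell$, the index of $E^\pm[r^{j-1}]$ in $E^\pm[r^j]$ exceeds one and has no prime factors other than $a$ and $b$. Therefore
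\begin{equation}\label{eq:index}
|E^\pm[r^j]|\geq\sigma\,|E^\pm[r^{j-1}]| .
\end{equation}

Two points have the same $x$-coordinate exactly when they agree up to sign. So the elements of $\F$ are precisely the $x$-coordinates of the nonzero points of $E^+\cup E^-$. Define $\phi_i$ by
$$\phi_i(x(P))=x(r^{\ell-i}P).$$
This is a rational function over $\F$ of degree $r^{2(\ell-i)}$, computable from division polynomials. Let $G$ be the set of those $x(P)\in\F$ for which $2r^\ell P\neq0$. At most $(2r^\ell)^2\leq4\tau$ elements are excluded, and no $\phi_i$ has a pole in $G$. Take $B$ to be the product of the reduced denominators. Since $\sum_i r^{2(\ell-i)}\leq2\tau$, the first two claims follow.

For the third claim, let $y=x(P)\in G$, and let $H\in\{E^+,E^-\}$ contain $P$. Suppose that $y'\in G$ satisfies $\phi_i(y')=\phi_i(y)$. We can write $y'=x(P')$ with $r^{\ell-i}P'=r^{\ell-i}P$. This common multiple is not $2$-torsion, whereas every point of $E^+\cap E^-$ is. It follows that $P'\in H$, and so $P'\in P+H[r^{\ell-i}]$. Conversely, every point of this coset gives such a $y'$. No two points of the coset are negatives of each other, because $2r^\ell P\neq0$.

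Thus the fiber of $\phi_i$ in $G$ through $y$ has exactly $|H[r^{\ell-i}]|$ elements, and these fibers are nested. By \eqref{eq:index}, each value of $\phi_i(y)$ has conditional probability at most $1/\sigma$ for $i\geq1$. Each value of $\phi_0(y)$ has probability at most $r^{2\ell}/|G|\leq2\tau/q$.
\end{proof}

\section{Inner sampler}\label{sec:inner}

\subsection{Error reduction from incidences}

\begin{defn}[incidence reducer]
For a finite extension $\K$ of $\F$, define $\Inc:\K^3\times\F\to\K^2$ by
$$\Inc((a,b,c),u)=(a+ub,\ c+uab).$$
\end{defn}

As long as $\delta$ is not too small, this map has the same guarantee as $\RS_2$ with a shorter input.

\begin{lem}\label{lem:inc}
If $\delta\geq|\K|^{-1/2}$ and $\rho\geq4/\eta$, then $\Inc$ is a $(\rho,\eta,\delta,4\delta^2/\eta^2)$ reducer.
\end{lem}

\begin{proof}
Let $T_u\subseteq\K^2$ be sets of density at most $\delta$. We first show that, whenever $v\neq\pm u$,
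\begin{equation}\label{eq:pair}
\Pr_{x\in\K^3}\big[\Inc(x,u)\in T_u\text{ and }\Inc(x,v)\in T_v\big]\leq2\delta^2 .
\end{equation}
Write the two outputs as $(p,z)$ and $(p',z')$. Since $u\neq v$, the triple $(p,p',z)$ is uniform on $\K^3$. Solving for $a$ and $b$ gives
$$
z'-z=(v-u)ab=\frac{(u+v)pp'-vp^2-up'^2}{v-u}.
$$
Replace $z$ by $z-vp^2/(v-u)$ and $z'$ by $z'+up'^2/(v-u)$. Each replacement permutes $\K^2$, and the relation becomes $z'=z+\theta pp'$ with $\theta=(u+v)/(v-u)\neq0$. This is the incidence relation between points and lines.

Let $f$ and $f'$ be the indicators of $T_u$ and $T_v$ in the new coordinates. Fix a nontrivial additive character $\psi$ of $\K$, and write $f(p,z)=\sum_\xi f_\xi(p)\psi(\xi z)$, and likewise for $f'$. The probability in \eqref{eq:pair} equals
$$\sum_{\xi\in\K}\E_{p,p'}\,f_{-\xi}(p)f'_\xi(p')\psi(\xi\theta pp').$$
The term $\xi=0$ is at most $\delta^2$. For $\xi\neq0$, the matrix $(\psi(\xi\theta pp'))_{p,p'}$ has operator norm $|\K|^{1/2}$. So the corresponding term has absolute value at most $|\K|^{-1/2}\|f_{-\xi}\|_2\|f'_\xi\|_2$, where the norms use the uniform probability measure. By Cauchy--Schwarz and Parseval, these terms total at most $|\K|^{-1/2}\delta\leq\delta^2$. This proves \eqref{eq:pair}.

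Now let $U$ and $V$ be independent copies of a $\rho$-spread variable. For a bad $x$, the event
$$\Inc(x,U)\in T_U,\qquad \Inc(x,V)\in T_V,\qquad V\neq\pm U$$
has probability at least $\eta(\eta-2/\rho)\geq\eta^2/2$. By \eqref{eq:pair}, its probability averaged over all $x$ is at most $2\delta^2$. Markov's inequality finishes the proof.
\end{proof}

Iterating the lemma gives a sampler for a single field element. Its confidence exponent grows like $4^L$, while its randomness grows like $3^L$.

\begin{lem}\label{lem:seed}
Let $v\geq2$ and $L\geq1$ be integers, let $\rho\geq(2^{L+3}v/\eta^2)^2$, and let $q\geq\rho^{2^L}$. There is an explicit $\rho$-robust $((L+1)\eta,\rho^{-4^Lv/8})$ sampler
$$\mathsf{Elt}:\F^{3^Lv}\times\F^{L+1}\to\F$$
of degree at most $6^Lv$.
\end{lem}

\begin{proof}
Put $t=2^Lv$, $t_i=(3/2)^it$ and $\delta_i=(\eta^2/4)\rho^{-2^it/8}$. Then $\delta_{i+1}=4\delta_i^2/\eta^2$. Since $\rho^{t/8}\geq4/\eta^2$, we also have $\delta_i\geq\rho^{-2^it/4}$.

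By Lemma~\ref{lem:rs}, $S_0=\RS_t$ is a $\rho$-robust $(\eta,\delta_0)$ sampler. For $i<L$ the integer $t_i$ is even, and we set $S_{i+1}=S_i\star\Inc$, with $\Inc$ taken over the field of size $q^{t_i/2}$. Lemma~\ref{lem:inc} applies because $q^{-t_i/4}\leq\rho^{-2^Lt/4}\leq\delta_i$. By induction, $S_i$ is a $\rho$-robust $((i+1)\eta,\delta_i)$ sampler that uses $t_i$ random field elements and has degree at most $3^it$. Take $\mathsf{Elt}=S_L$.
\end{proof}

\subsection{A manifold sampler of small degree}

Like the outer sampler of \cite{Guo13}, the next sampler doubles its output repeatedly by choosing random lines. We use $\Inc$ in the last few steps only. This keeps the randomness linear and the degree polylogarithmic in the output length.

\begin{lem}\label{lem:man}
For $s\geq1$ and $q\geq(8/\eta^2)^4$, there is a $((2s+1)\eta,q^{-2^s/4})$ sampler
$$\mathsf{Man}_s:\F^{14\cdot2^s}\times\F^{s+1}\to\F^{2^s}$$
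of degree $(s+1)^{O(1)}$, constructible in time polynomial in $q$ and $2^s$.
\end{lem}

\begin{proof}
Put $\delta_i=(\eta^2/8)q^{-2^i/4}$, and note that $\delta_i\geq q^{-2^i/2}$. We construct $q$-robust $((2i+1)\eta,\delta_i)$ samplers $M_i:\F^{n_i}\times\F^{i+1}\to\F^{2^i}$ with $n_i\geq2^{i+1}$. Start with $n_0=2$ and $M_0((a,b),u)=a+ub$. By Chebyshev's inequality, its confidence error is at most $1/(\eta^2q)\leq\delta_0$.

For $\K=\mathbb{F}_{q^{2^i}}$, define $\mathsf{Line}_i((a,b),z)=a+zb$, where $a,b\in\K^2$ and $z\in\K$. Again by Chebyshev's inequality, this is an $(\eta,\eta^{-2}q^{-2^i})$ sampler. Set
$$M_{i+1}=\mathsf{Line}_i\circ(M_i\star R_i).$$
Here $R_i=\Inc$ in the last $j=\min\{s,\lceil\log_{4/3}(2s+2)\rceil\}$ steps, and $R_i=\RS_2$ in the earlier ones. Before using $\Inc$, we give $M_i$ one unused random coordinate if $n_i$ is odd. Lemma~\ref{lem:inc} applies since $q^{-n_i/4}\leq q^{-2^i/2}\leq\delta_i$. In both cases the accuracy error grows by $2\eta$, and the new confidence error is at most
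$$4\delta_i^2/\eta^2+\eta^{-2}q^{-2^i}\leq\delta_{i+1}/2+\delta_{i+1}/2 .$$

Write $\nu_i=n_i/2^i$. A step with $\RS_2$ gives $\nu_{i+1}=\nu_i+2$, and a step with $\Inc$ gives $\nu_{i+1}\leq\frac34\nu_i+3$. Therefore $\nu_s\leq12+(3/4)^j(2(s-j)+2)\leq14$.

Let $d_i$ and $d_i'$ be the degrees of $M_i$ in the randomness and in the seeds. A step with $\RS_2$ gives $d_{i+1}\leq d_i+1$, and a step with $\Inc$ gives $d_{i+1}\leq2d_i+1$. In both cases $d'_{i+1}\leq d_i'+d_i$. So the total degree is $O(2^js^2)=(s+1)^{O(1)}$. Take $\mathsf{Man}_s=M_s$, padded with unused coordinates.
\end{proof}

\subsection{Construction of the inner sampler}

\begin{thm}\label{thm:inner}
Fix $\gamma\in(0,1)$ and an integer $L\geq4$ with $3^L\geq c_0$. Put
$$\ell=L+2,\qquad \kappa=\gamma(4/3)^L/1200 .$$
There is a constant $c\geq3^{L+3}$ such that, for $\rho\geq c(\log(2m)/\epsilon)^6$ and $q\geq(m\rho)^c$, there is an explicit $(m\rho,\rho,\dots,\rho)$-robust $(\epsilon,\rho^{-\kappa(m'+1)})$ sampler
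$$\Inner:\F^{m'}\times\F^\ell\to\F^m .$$
The integer $m'$ depends only on $m,\gamma,L$ and satisfies $m\leq m'\leq(1+\gamma)m+3^{L+2}$. For some $e=O(\log^{O(1)}(2m))$, the map $\Inner$ has degree at most $me$ in its first seed variable and total degree at most $e$ in all its other variables.
\end{thm}

\begin{proof}
Let $s\geq0$ be the least integer for which $w=2^s$ satisfies $3^{L+2}w\geq\gamma m/2$. Set
$$m'=m+3^{L+2}w,\qquad v=s+2,\qquad j=\lceil w/v\rceil,\qquad \eta=\frac{\epsilon}{L+2s+7}.$$
Then $m'$ is in the stated range, $j\leq w\leq m$, and $w\leq jv\leq3w$. Define
$$
\Inner=\mathsf{Shift}\circ\Big(\mathsf{Man}_{s+1}\circ\big((\mathsf{Samp}\circ\mathsf{Elt})\star\RS_j\big)\Big).
$$
The outputs of $\mathsf{Elt}$, $\mathsf{Samp}$, $\mathsf{Man}_{s+1}$ and $\mathsf{Shift}$ lie in $\F$, $\F^v$, $\F^{2w}$ and $\F^m$, respectively. The first seed is that of $\RS_j$, and the other $L+1$ seeds are those of $\mathsf{Elt}$. The number of random field elements is at most
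$$m+28w+(c_0+3^L)jv\leq m',$$
and we pad to exactly $m'$.

Since $v$ and $\epsilon/\eta$ are both $O(\log(2m))$, a large enough $c$ ensures the hypotheses of all the components. It also ensures $\rho\geq4/\eta$ and $q\geq\rho^{4^L}$. In particular, $m\rho\geq2j/\eta$, as $\RS_j$ requires. By Lemma~\ref{lem:compose}, the accuracy errors add up to
$$(L+1)\eta+\eta+\eta+(2s+3)\eta+\eta=\epsilon .$$

The confidence error of $\mathsf{Samp}\circ\mathsf{Elt}$ is at most $2\rho^{-4^Lv/8}$. The reducer $\RS_j$ brings it down to
$$\big(4\rho^{-4^Lv/8}/\eta\big)^j\leq\rho^{-4^Lvj/16}\leq\rho^{-4^Lw/16}.$$
The remaining two samplers add $q^{-w/2}$ and $q^{-w}$, so the total is at most $3\rho^{-4^Lw/16}\leq\rho^{-4^Lw/32}$. Since $m'+1\leq36\cdot3^Lw/\gamma$, this is at most $\rho^{-\kappa(m'+1)}$.

Finally, the four samplers have degrees at most $\lceil m/w\rceil=O(1)$, $(s+2)^{O(1)}$, $v^{c_0}$ and $6^Lv$. Let $e$ be the product of these bounds. The map $\RS_j$ is linear in its input and has degree less than $m$ in its seed, which gives the degree claim.
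\end{proof}

\section{Outer reducers}\label{sec:outer}

The outer reducer receives the first seed, which is $q/(2\tau)$-spread. A bad input then satisfies $R(x,u)\in T_u$ for more than
$$A=\eta q/(2\tau)$$
values of $u$. In both constructions below we write $T=\{(u,z):z\in T_u\}$.

\subsection{Parvaresh--Vardy codes}

View $x\in\F^n$ as a polynomial of degree less than $n$, and fix an irreducible polynomial $Q$ of degree $n$. For an integer $h\geq2$, put $x_i=x^{h^i}\bmod Q$ and
$$\mathsf{PV}(x,u)=(x_0(u),\dots,x_{m'-1}(u)).$$

\begin{thm}[{\cite[Theorem 3.3]{GUV09}}]\label{thm:guv}
For every $X\subseteq\F^n$ of size at most $h^{m'}$, the set $\{(u,\mathsf{PV}(x,u)):x\in X,\ u\in\F\}$ has size at least $|X|\,(q-(n-1)(h-1)m')$.
\end{thm}

\begin{lem}\label{lem:pv}
Let $\tau\geq1$, $\Lambda=8\tau nm'/\eta$ and $q\geq\Lambda$. With $h=\lfloor2q/\Lambda\rfloor$, the map $\mathsf{PV}$ is a
$(q/(2\tau),\ \eta,\ \Lambda^{-m'-1},\ q^{m'-n})$ reducer of degree less than $n$ in its seed.
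\end{lem}

\begin{proof}
We have $q/\Lambda\leq h\leq q$ and $nhm'\leq A/2$. Suppose that $X$ consists of $h^{m'}$ bad inputs. The set in Theorem~\ref{thm:guv} has size at least $|X|(q-A/2)$ and at most $|T|+|X|(q-A)$. Hence
$$|T|\geq h^{m'}A/2>(q/\Lambda)^{m'+1},$$
which contradicts the density bound on the sets $T_u$. So there are fewer than $h^{m'}\leq q^{m'}$ bad inputs.
\end{proof}

\subsection{A reducer of constant degree}

Theorem~\ref{thm:two} needs constant degree in the seed. We obtain it by passing a curve through the outputs of a somewhere condenser, as in the merger of Dvir and Wigderson \cite{DW11}. The following consequence of \cite{BKSSW10,Raz05,Zuc07} is proved in the appendix.

\begin{lem}\label{lem:somewhere}
For every $\alpha\in(0,1)$ there is a constant $D$ with the following property. For all large $n$ and all $1\leq M\leq n$, there are polynomial-time maps $C_1,\dots,C_D:\{0,1\}^n\to\{0,1\}^M$ such that every set $X$ of size at least $2^{M+\alpha n}$ has an image $C_i(X)$ of density at least $2^{-\alpha n}$.
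\end{lem}

\begin{lem}\label{lem:merger}
Let $\alpha$ and $D$ be as above, let $m'\leq n$ and $\tau\geq1$, and put $\Lambda=8\tau Dm'/\eta$. For every sufficiently large power of two $q\geq\Lambda$, there is a
$$\big(q/(2\tau),\ \eta,\ q^{-\alpha n}\Lambda^{-m'-1},\ q^{m'-(1-\alpha)n}\big)$$
reducer $\mathsf{Mrg}:\F^n\times\F\to\F^{m'}$ of degree less than $D$ in its seed, computable in time polynomial in $n$ and $q$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:somewhere} with lengths $n\log q$ and $m'\log q$, and regard the maps as $C_i:\F^n\to\F^{m'}$. Fix distinct $a_1,\dots,a_D\in\F$. Let $\mathsf{Mrg}(x,\cdot)$ be the curve of degree less than $D$ that takes the value $C_i(x)$ at $a_i$. Put $\mu=q^{-\alpha n}$ and $h=\lfloor2q/\Lambda\rfloor$, so that $q/\Lambda\leq h\leq q$ and $Dhm'\leq A/2$.

Suppose that the set $X$ of bad inputs has size at least $q^{m'+\alpha n}$. Then some $W=C_i(X)$ has density at least $\mu$. We claim that there is a set $\mathcal B$ of at least $\mu h^{m'}$ monomials, with all exponents less than $h$, that are linearly independent on $W$ (cf.\ \cite{NW15}). Fix a monomial order, and keep each monomial whose restriction to $W$ is not in the span of smaller ones. This gives $|W|$ independent monomials. Their exponents are less than $q$, and they form a set closed under taking divisors. Requiring one exponent to be less than $h$ therefore keeps at least an $h/q$ fraction of them and preserves this closure. Doing so for each variable proves the claim.

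Consider polynomials $P(Y,Z)=\sum_{\beta\in\mathcal B}p_\beta(Y)\beta(Z)$ with $\deg p_\beta<A/2$. They have at least
$$\mu h^{m'}A/2>\mu(q/\Lambda)^{m'+1}\geq|T|$$
free coefficients, so some nonzero $P$ vanishes on $T$. For $x\in X$, the polynomial $P(Y,\mathsf{Mrg}(x,Y))$ has degree less than $A/2+Dhm'\leq A$ and has more than $A$ roots. It is therefore zero. This remains true after we divide $P$ by the largest possible power of $Y-a_i$. But then $P(a_i,Z)$ is a nonzero combination of $\mathcal B$ that vanishes on $W$, a contradiction.
\end{proof}

\section{Putting it together}\label{sec:final}

Given $\gamma$, fix $L$ in Theorem~\ref{thm:inner} so large that
\begin{equation}\label{eq:L}
\kappa\geq21\ell/\gamma .
\end{equation}
This is possible because $\kappa$ grows exponentially with $L$ and $\ell$ grows linearly. Constants in this section may depend on $\gamma$. We use the inner sampler with accuracy error $\epsilon/3$ and the outer reducer with $\eta=\epsilon/3$. Write $\rho_*=c(3\log(2m)/\epsilon)^6$ for the resulting lower bound on $\rho$, and note that $\rho_*\geq24/\epsilon$.

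\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
$$
n=m'+\lceil\log_q(1/\delta)\rceil,\qquad
\rho=\big\lceil m\rho_*n^{\gamma/(4\ell)}\big\rceil,\qquad
\tau=(8m\rho)^{4\ell},\qquad
\Lambda=24\tau nm'/\epsilon .
$$
Then $n=O(k)$, and $\rho$, $\tau$ and $\Lambda$ are all $(k/\epsilon)^{O(1)}$. So for a large enough $C$ we have $q\geq\max\{(m\rho)^c,\tau^2,\Lambda\}$.

We have $\tau\leq\rho^{12\ell}$, $m'\leq n\leq\rho^{4\ell/\gamma}$ and $24/\epsilon\leq\rho$. By \eqref{eq:L}, it follows that $\Lambda\leq\rho^{21\ell/\gamma}\leq\rho^\kappa$. Thus the confidence error of $\Inner$ is at most $\Lambda^{-m'-1}$. By Lemmas~\ref{lem:compose} and~\ref{lem:pv},
$$F=\Inner\star\mathsf{PV}:\F^n\times\F^{\ell+1}\to\F^m$$
is a $(q/(2\tau),m\rho,\rho,\dots,\rho)$-robust $(2\epsilon/3,\delta)$ sampler. Its total degree in the seeds is at most $d=e(n+m)$.

Apply Lemma~\ref{lem:elliptic} with $\sigma=m\rho$, and define
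$$S(x,Y)=B(Y)^d\,F\big(x,(\phi_0(Y),\dots,\phi_\ell(Y))\big).$$
For each $x$, this is a polynomial curve of degree at most $2\tau d\leq(m/\epsilon)^{O(1)}k^{1+\gamma}$.

To check the sampling property, take $f:\F^m\to[0,1]$. Apply the robustness of $F$ to the spread sequence of Lemma~\ref{lem:elliptic} and to the test
$$f'((u_0,\dots,u_\ell),z)=f(B(u_\ell)^dz).$$
On the support of this sequence, $u_\ell=y\in G$. So $B(u_\ell)\neq0$, and the mean of the test over $z$ is $\E f$. Hence, for all but a $\delta$ fraction of $x$, the average of $f(S(x,y))$ over $y\in G$ is within $2\epsilon/3$ of $\E f$. Averaging over all of $\F$ changes it by at most $4\tau/q\leq4\tau/\Lambda\leq\epsilon/3$.

The randomness complexity is
$$n\log q\leq(1+\gamma)\log N+\log(1/\delta)+(3^{L+2}+1)\log q ,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
First assume that $m\geq\gamma\log_q(1/\delta)$, so that $k=O(m)$. Put $\rho=\lceil\rho_*m^{\gamma/(2\ell)}\rceil$. Round the $\ell$ numbers $m\rho,\rho,\dots,\rho$ up to powers of two, and let $\tau\leq m(2\rho)^\ell$ be their product.

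For a constant $\alpha\in(0,\gamma/2]$, put
$$n=\left\lceil\frac{m'+\log_q(1/\delta)}{1-\alpha}\right\rceil .$$
Then $n=O(m)$, uniformly in $\alpha$. The hypothesis $q\leq(k/\epsilon)^{C'}$ gives $\log q=O(C'\log\rho)$. We can therefore choose $\alpha$, depending only on $\gamma$ and $C'$, so that $q^{\alpha n}\leq\rho^m$. Let $D$ be the corresponding constant from Lemma~\ref{lem:somewhere}. Since $\rho=q^{\Omega(1)}$, we have $D\leq\rho$ for all sufficiently large $q$.

Put $\Lambda=24\tau Dm'/\epsilon$. Using $m\leq\rho^{2\ell/\gamma}$, $m'\leq m\rho$ and $\tau\leq m\rho^{2\ell}$, we get $\Lambda\leq\rho^{9\ell/\gamma}$. In particular, $q\geq\max\{(m\rho)^c,\Lambda\}$ once $C$ is large enough in terms of $\gamma$. By \eqref{eq:L},
$$\rho^{-\kappa(m'+1)}\leq q^{-\alpha n}\Lambda^{-m'-1}.$$
By Lemmas~\ref{lem:compose} and~\ref{lem:merger}, $F=\Inner\star\mathsf{Mrg}$ is a $(q/(2\tau),m\rho,\rho,\dots,\rho)$-robust $(2\epsilon/3,\delta)$ sampler. With the polynomials of Lemma~\ref{lem:additive}, it follows that
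$$S(x,Y)=F\big(x,(\phi_0(Y),\dots,\phi_\ell(Y))\big)$$
is an $(\epsilon,\delta)$ curve sampler.

In $S$, the first seed of $\Inner$ has been replaced by $\phi_1$, which has degree at most $\tau/m$. Every other variable of $\Inner$ has been replaced by a polynomial in $Y$ of degree at most $D\tau$. So the curves have degree at most
$$me\cdot\tau/m+e\cdot D\tau=O\big(m^{1+\gamma}/\epsilon^{6\ell}\big).$$
The number of random field elements is $n\leq(1+\gamma)^2k+O(1)$.

If $m<\gamma\log_q(1/\delta)$, apply this construction in dimension $\lceil\gamma\log_q(1/\delta)\rceil$ and project onto the first $m$ coordinates. This replaces $k$ by at most $(1+\gamma)k$, which is harmless after increasing $C$. In both cases the degree is $O(k^{1+\gamma}/\epsilon^{6\ell})$ and $n\leq(1+\gamma)^3k+O(1)$. Running the argument with $\gamma/7$ in place of $\gamma$ proves the theorem.
\end{proof}

\begin{rem}
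Applications often need the curve to pass through prescribed points. Let $I$ be a curve that takes the prescribed values at $y_1,\dots,y_r$, and use
$$I(Y)+S(x,Y)\prod_{i=1}^r(Y-y_i).$$
Tests for a robust sampler may depend on the seed. So both proofs apply to this curve, with the same randomness and with accuracy error $\epsilon+r/q$.
\end{rem}

\appendix

\section{Omitted proofs}

\begin{proof}[Proof of Lemma~\ref{lem:compose}]
(1) Fix a spread sequence $U$ and a test $f$. For each $x'$, apply the robustness of $S$ to the test $(u,z)\mapsto f(u,S'(x',z))$. Except for a $\delta$ fraction of $x$, the sample average is within $\epsilon$ of $\E_z\bar f(S'(x',z))$, where $\bar f=\E_Uf(U,\cdot)$. Except for a $\delta'$ fraction of $x'$, this last quantity is within $\epsilon'$ of $\E\bar f$.

(2) Fix a spread sequence $(U_0,U)$ and a test. Conditioned on $U_0=u$, the sequence $U$ is $\vec\rho$-spread. Let $T_u$ be the set of random strings on which $S$ errs by more than $\epsilon$ under this conditioning; it has density at most $\delta$. If $x$ is not bad for $R$ with respect to these sets, the total error is at most $\epsilon+\eta$.
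\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rs}]
(1) Let $U_1,\dots,U_j$ be independent copies of the seed. Consider the event that they are distinct and $\RS_j(x,U_i)\in T_{U_i}$ for all $i$. For a bad $x$, it has probability at least $(\eta-j/\rho)^j\geq(\eta/2)^j$. For uniform $x$, the values at distinct points are independent and uniform, so the event has probability at most $\delta^j$. Now apply Markov's inequality.

(2) We use the tail bound of \cite{BR94}. If $t\geq4$ is even, and $X$ is a sum of $t$-wise independent $[0,1]$-valued variables with $\E X=\mu$, then
$$\Pr[|X-\mu|\geq a]\leq8\big((t\mu+t^2)/a^2\big)^{t/2}.$$
Apply this to the variables $\rho\Pr[U=u]f(u,\RS_t(x,u))$ for $u\in\F$, with $a=\eta\rho$. Since $\mu,t\leq\rho$, the confidence error is at most
$8(2t/(\eta^2\rho))^{t/2}\leq8(4\sqrt\rho)^{-t/2}\leq\rho^{-t/4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
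A nontrivial character of $\F^m$, evaluated at $g(a,b)$, has the form $\psi(b\,p(a))$. Here $\psi$ is a nontrivial character of $\mathbb{F}_{q^w}$, and $p$ is a nonzero polynomial of degree less than $J$. Its mean is $\Pr_a[p(a)=0]\leq m/q^w$. By Parseval, the variance over $x$ of $\E_{a,b}f(x+g(a,b))$ is at most $(m/q^w)^2$. Chebyshev's inequality then bounds the confidence error by $(m/\eta)^2q^{-2w}\leq q^{-w}$.
\end{proof}

\begin{proof}[Derivation of Theorem~\ref{thm:guo}]
For $q\geq(m\log(1/\delta)/\epsilon)^{O(1)}$, Theorem 1.1 of \cite{Guo13} gives an explicit polynomial map $\F^{O(m+\log_q(1/\delta))}\times\F\to\F^m$ of degree $(m\log_q(1/\delta))^{O(1)}$ that is an $(\epsilon,\delta)$ sampler for indicator functions. Use it with $m=v$, $\epsilon=\eta/2$ and $\delta=q^{-v-1}$. The condition on $q$ holds if $c_0$ is large.

Write a test $f$ as the average, over $\theta\in[0,1]$, of the indicators of the sets $\{f>\theta\}$. By Markov's inequality, at most a $2q^{-v-1}/\eta\leq q^{-v}$ fraction of the random strings fail for more than an $\eta/2$ fraction of the values $\theta$. Every other string estimates $\E f$ to within $\eta$.
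\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:somewhere}]
We use the somewhere condensers of \cite{BKSSW10,Raz05,Zuc07}. For all constants $\alpha_1,\alpha_2\in(0,1)$ and all large $n$, there are $D_0=O(1)$ polynomial-time maps $g_i:\{0,1\}^n\to\{0,1\}^b$, with $b=\Omega(n)$, that have the following property. On any source of min-entropy at least $\alpha_1n$, their joint output is $2^{-\Omega(n)}$-close to a convex combination of distributions in each of which some block has min-entropy at least $(1-\alpha_2)b$.

Take $\alpha_1=\alpha/2$ and $\alpha_2=\alpha/9$. Then, for large $n$, every set $X$ of size at least $s_1=2^{\alpha n/2}$ has an image $g_i(X)$ of density at least $\mu=2^{-\alpha b/8}$. Otherwise, the event that each block $i$ lies in $g_i(X)$ would have probability $o(1)$ under the convex combination, although it is certain for the uniform source on $X$. Taking $|X|=\lceil s_1\rceil$ also shows that $b\leq n$.

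Put $s_j=s_1(2D_02^b)^{j-1}$. We claim that every $X$ of size at least $s_j$ has an image of density at least $\mu^jD_0^{-j^2}$ under some map $(g_{i_1},\dots,g_{i_j})$. The case $j=1$ is above. For $j>1$, discard each element of $X$ that lies in a fiber of some $g_i|_X$ of size less than $s_{j-1}$. This discards at most $D_02^bs_{j-1}\leq|X|/2$ elements. On the remainder, some $g_{i_1}$ takes at least $\mu2^b$ values. Apply the induction hypothesis to the fiber in $X$ of each of these values. At least a $D_0^{-(j-1)}$ fraction of these fibers use the same tuple $(i_2,\dots,i_j)$, and the claim follows.

Now take $j=\lceil M/b\rceil=O(1)$. Let the maps $C_i$ be the $D_0^j$ concatenations, truncated to $M$ bits and repeated if necessary to reach a fixed number $D$. Truncation does not decrease the density of an image. We have $s_j=O(2^{M+\alpha n/2})$, and $jb\leq2n$ gives $\mu^jD_0^{-j^2}=\Omega(2^{-\alpha n/4})$. These bounds prove the lemma for large $n$.
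\end{proof}

\end{document}
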